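# A 2n-parameter hat relation for the multispecies totally asymmetric zero range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuniba, Maruyama and Okado proved a hat relation for the $n$-species totally asymmetric zero range process with all jump rates equal to $1$. We prove a hat relation for the rates $x_b-y_a$, where $b$ is the smallest species that jumps and $a$ is the largest species that stays. It comes from a new stochastic solution of the Yang–Baxter equation, which also allows one parameter per site. We obtain the stationary law as a matrix product, a factorized partition function, and the exact density and current of every species. We also show that the rates $x_b-y_a$ are the only rates $r(a,b)$ for which the process commutes with a nondegenerate parallel-update zero range dynamics.

## 1. Introduction

A *word* is a finite weakly increasing word in the letters $1,\dots,n$. We identify it with a multiset, or with its multiplicity vector in $\mathbb N^n$. We write $u+v$ for multiset union and put $\max\emptyset=0$. We write $w=u|v$ if $w$ is the concatenation of a prefix $u$ and a suffix $v$.

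A configuration on the ring $\mathbb Z_L$, $L\ge2$, is a tuple of words $\sigma=(\sigma_1,\dots,\sigma_L)$. The *sector* $S(m)$ consists of the configurations with $\sum_i\sigma_i=m$.

Given rates $r(a,b)$ for $0\le a\le b\le n$, $b\ge1$, consider the following process.

> For every site $i$ and every cut $\sigma_{i+1}=u|v$ with $v\neq\emptyset$, the suffix $v$ jumps to site $i$ at rate $r(\max u,\min v)$.

Let $H$ be its generator. Let $h^{\gamma\delta}_{\alpha\beta}$ be the rate at which an adjacent pair $(\alpha,\beta)$ becomes $(\gamma,\delta)$, with the diagonal fixed by $\sum_{\gamma,\delta}h^{\gamma\delta}_{\alpha\beta}=0$. A *hat relation* is an operator identity
$$\sum_{\alpha,\beta}h^{\gamma\delta}_{\alpha\beta}X_\alpha X_\beta=\hat X_\gamma X_\delta-X_\gamma\hat X_\delta. \tag{1}$$

### Previous results

* For $r\equiv1$, after reversing the order of the species, this is the process of [1]. The main theorem of [2] is (1) for this case, on a tensor product of $n(n-1)/2$ Fock spaces.
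* For $r(a,b)=w_b$, a matrix product formula was proved in [3] by a generalized hat relation. This is the strongest result I know with species-dependent rates. It has no site parameters, and [3] leaves open how to fit it into the integrable framework of [1,2].
* The $U_q(A_n^{(1)})$ zero range process [4] has a parameter $q$ and site parameters. Its Zamolodchikov–Faddeev algebra and matrix product formula were constructed in [5]. At $q=0$ its left-moving generator has $r(0,b)=1/(1-\mu)$ and $r(a,b)=1$ for $a\ge1$.
* Later work on site-inhomogeneous multispecies systems includes [6,7,8], and [6] computes densities and currents. In [4–8] the rates depend on the species only through their order.

### What is new

We solve the process with rates
$$r(a,b)=x_b-y_a,\qquad y_0=0, \tag{2}$$
where $x_1,\dots,x_n,y_1,\dots,y_n$ are free. We also solve a discrete-time version with $L$ further site parameters. The specializations are:

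| Parameters | Model |
|---|---|
| $x_b=1,\ y_a=0$ | [1,2] |
| $x_b=w_b,\ y_a=0$ | [3] |
| $x_b=1/(1-\mu),\ y_a=\mu/(1-\mu)$ for $a\ge1$ | [4,5] at $q=0$ |

To my knowledge, the $R$ matrix, the site-inhomogeneous solution and the current formulas are new even for $y=0$. Theorem 4 shows that the family (2) is maximal in a precise sense.

We do not treat $q\ne0$, and we do not construct a tetrahedron equation. For $r\equiv1$ our operators are the nested operators of [3,5], which act on the same space as the corner transfer matrices of [2].

The additive form (2) was suggested by Cantini's exclusion process [9]. The idea of obtaining queue operators from an $R$ matrix with an infinite supply of one species is taken from [7]. A factorized partition function for an inhomogeneous exclusion process appears in [10]. Section 6 uses Tate's idea of computing residues as traces of commutators [12].

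## 2. Results

Algebraic identities below are identities of rational functions in all parameters. For probabilistic statements we assume that all the rates (2) are positive, and we take spectral parameters in the open interval
$$I=\{z\in\mathbb R:\ 1-zx_a>0,\ 1-zy_a>0\text{ for all }a\}\ni0.$$
Matrices indexed by configurations act on row vectors, so their products are read from left to right in time.

### The R matrix and the discrete-time chain

For a word $u=b_1\cdots b_k$ and a letter $c\ge\max u$, put
$$F_u(z)=\prod_{j=1}^k\frac{1-zy_{b_j}}{1-zx_{b_j}},\qquad g_u(z)=\frac{F_u(z)}{1-zy_{\max u}},\qquad W_z(u,c)=g_u(z)\,\frac{x_c-y_{\max u}}{1-zx_c}.$$
Define
$$p_{z,z'}(a,b)=\frac{(1-zy_a)(1-z'x_b)}{(1-z'y_a)(1-zx_b)},\qquad\text{so that}\qquad 1-p_{z,z'}(a,b)=\frac{(z'-z)(x_b-y_a)}{(1-z'y_a)(1-zx_b)}. \tag{3}$$
For $z<z'$ in $I$ and $a\le b$, these numbers lie in $(0,1)$.

Scan a word $w=b_1\cdots b_N$ from the left, with $b_0=0$. Accept $b_j$ with weight $p_{z,z'}(b_{j-1},b_j)$, reject it with the complementary weight, and stop at the first rejection. Let $\Phi_{z,z'}(w\to u)$ be the weight that the accepted prefix is $u$. It is zero if $u$ is not a prefix of $w$.

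These weights sum to $1$. The weight of accepting *at least* the prefix $u$ is $g_u(z)/g_u(z')$. Hence, for $w=u|v$,
$$\Phi_{z,z'}(w\to u)=\begin{cases}(z'-z)\,W_z(u,\min v)/F_u(z'),&v\ne\emptyset,\\ g_u(z)/g_u(z'),&v=\emptyset.\end{cases} \tag{4}$$
Our $R$ matrix is
$$R(z,z')^{\gamma\delta}_{\alpha\beta}=\mathbf 1_{\alpha+\beta=\gamma+\delta}\;\Phi_{z,z'}(\beta\to\delta).$$
We view it as a move that takes adjacent words $(\alpha,\beta)$ with parameters $(z,z')$ to words $(\gamma,\delta)$ with parameters $(z',z)$.

Fix site parameters $\mathbf z=(z_1,\dots,z_L)$. The matrix $T(\lambda)$ describes a parallel update. Each site $i$ independently chooses a prefix $u_i$ with law $\Phi_{\lambda,z_i}(\sigma_i\to\cdot)$ and sends it to the right:
$$\sigma_i'=\sigma_i-u_i+u_{i-1}. \tag{5}$$
This is a Markov chain when $\lambda,z_i\in I$ and $\lambda<\min_i z_i$. When $x_a=x$ and $y_a=y$ for all $a\geq 1$, it is the $q=0$ chain of [4,5] with $\mu_i=y(1-z_ix)/(x(1-z_iy))$.

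There are two continuous-time limits.

* Let $\mathbf z=0$, and let $\Pi$ be the cyclic shift to the right. By (4),
$$T(\lambda)=(1-\lambda H)\Pi+O(\lambda^2). \tag{6}$$
* Let $y=0$ and $\lambda\to-\infty$. By (3), $T(\lambda)=1+|\lambda|^{-1}H^{\rm pr}+O(\lambda^{-2})$. Under $H^{\rm pr}$, the smallest letter $b$ at site $i$ jumps to the right at rate $x_b^{-1}-z_i$.

The second limit is a ring of preemptive priority queues. Every positive array of service rates of the form (species term) + (site term) arises in this way. The case of equal species terms is the $t=0$ model of [6].

### The operators

For $1\le k\le n$, let $V_k$ have basis $|\omega\rangle$, $\omega\in\mathbb N^{k-1}$. It is a tensor product of $k-1$ Fock spaces. For $\alpha\in\mathbb N^k$, let $\bar\alpha$ be $\alpha$ with the letters $k$ deleted. For $\mu\in\mathbb N^{k-1}$, define $B_\mu|\omega\rangle=|\omega+\mu\rangle$. Define also
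$$C_\alpha(z)|\omega\rangle=\begin{cases}W_z(\alpha,c)\,|\omega-\bar\alpha\rangle,&\text{if the infinite word }\omega kkk\cdots\text{ begins with }\alpha\text{, followed by the letter }c,\\0,&\text{if it does not begin with }\alpha.\end{cases}$$
Starting from $X^{(0)}_\emptyset=1$, put
$$X^{(k)}_\alpha(z)=\sum_{\mu\in\mathbb N^{k-1}}X^{(k-1)}_\mu(z)\otimes B_\mu C_\alpha(z),\qquad X_\alpha(z)=X^{(n)}_\alpha(z). \tag{7}$$

The element $\langle\omega'|B_\mu C_\alpha(z)|\omega\rangle$ vanishes unless $\mu\le\omega'$ and $\omega=\omega'-\mu+\bar\alpha$. So every row of $X^{(k)}_\alpha(z)$ has finitely many nonzero entries, and all products are defined.

**Theorem 1 (hat relation).** *The matrix $R$ satisfies the Yang–Baxter equation and $R(z,z')^{-1}=R(z',z)$. For fixed $\mathbf z$, the matrices $T(\lambda)$ commute. Moreover,*
$$\sum_{\alpha,\beta}R(z,z')^{\gamma\delta}_{\alpha\beta}\,X_\alpha(z)X_\beta(z')=X_\gamma(z')X_\delta(z). \tag{8}$$
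*The operators $X_\alpha=X_\alpha(0)$ and $\hat X_\alpha=X'_\alpha(0)$ satisfy the hat relation (1) for the rates $r(a,b)=x_b-y_a$.*

For the next two theorems, fix a sector with all $m_a\ge1$. Absent species can simply be deleted. Put
$$m^{(k)}=(m_1,\dots,m_k),\qquad \varphi_a(\zeta)=\frac{F_a'(\zeta)}{F_a(\zeta)}=\frac{x_a-y_a}{(1-\zeta x_a)(1-\zeta y_a)}.$$
Write $f[\mathbf z]=f[z_1,\dots,z_L]$ for the divided difference $\sum_i f(z_i)/\prod_{j\ne i}(z_i-z_j)$, extended by continuity. At $\mathbf z=0$ it is the Taylor coefficient $[\zeta^{L-1}]f$. Set
$$\Gamma_{ka}=(F_{m^{(k)}}\varphi_a)[\mathbf z],\qquad 1\le a\le k\le n.$$

**Theorem 2 (stationary law).** *For $\mathbf z\in I^L$, the traces*
$$\Psi(\sigma)=\operatorname{Tr}\big(X_{\sigma_1}(z_1)\cdots X_{\sigma_L}(z_L)\big),\qquad\sigma\in S(m),$$
*are finite sums and are positive. Each $\Gamma_{kk}$ is positive, and*
$$\sum_{\sigma\in S(m)}\Psi(\sigma)=\prod_{k=1}^n\Gamma_{kk}.$$
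*After normalization, $\Psi$ is the unique stationary law of:*

* *$T(\lambda)$, for every $\lambda\in I$ with $\lambda<\min_i z_i$;*
* *$H$, when $\mathbf z=0$;*
* *$H^{\rm pr}$, when $y=0$.*

*At $\mathbf z=0$, each $\Psi(\sigma)$ is a polynomial in the rates $r(a,b)$ with nonnegative integer coefficients.*

**Theorem 3 (currents and densities).** *Let $J_a(\lambda)$ be the stationary mean number of particles of species $a$ that cross a given bond in one step of $T(\lambda)$. These numbers are determined by the triangular system*
$$\sum_{a=1}^k\Gamma_{ka}J_a(\lambda)=F_{m^{(k)}}[z_1,\dots,z_L,\lambda],\qquad k=1,\dots,n. \tag{9}$$
*The same system determines the following stationary quantities, with the indicated right side.*

| Unknown for species $a$ | Right side |
|---|---|
| Mean occupation of site $i$ | $F_{m^{(k)}}[z_1,\dots,z_L,z_i]$ |
| Leftward current of $H$ (with $\mathbf z=0$) | $[\zeta^{L+1}]F_{m^{(k)}}(\zeta)$ |
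| Current of $H^{\rm pr}$ (with $y=0$) | $F_{m^{(k)}}[z_1,\dots,z_L]$ |

*Example.* Take $n=L=2$, $m=(1,1)$, $x=(2,3)$, $y=(1,1)$ and $\mathbf z=0$. Then $F_m=1+3\zeta+10\zeta^2+32\zeta^3+\cdots$. The currents of $H$ satisfy $4j_1=4$ and $6j_1+14j_2=32$, so $j_2=13/7$. Directly, the two particles meet at rate $5$ and separate at rate $2$. Particle 2 jumps at rate $4$ when they are together and at rate $3$ when they are apart. This gives $j_2=\frac12(\frac57\cdot4+\frac27\cdot3)=\frac{13}7$.

For the converse, call a chain of the form (5) a *nondegenerate parallel update* if the following hold:

* The $u_i$ are chosen independently from one probability kernel $\Phi(\sigma_i\to\cdot)$ on submultisets of $\sigma_i$, which need not be prefixes.
* $0<\Phi(b\to b)<1$ for every letter $b$.

**Theorem 4 (converse).** *Let $L\ge3$, and let the rates $r(a,b)>0$ be arbitrary. Then $H$ commutes on all sectors with some nondegenerate parallel update if and only if $r$ has the form (2).*

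## 3. The Yang–Baxter equation

In this section $z_1,z_2,z_3$ are indeterminates. Put
$$\rho_{ij}(\theta)=\frac{1-z_i\theta}{1-z_j\theta},\qquad p_{ij}(\theta,c)=\frac{\rho_{ij}(\theta)}{\rho_{ij}(x_c)},\qquad\kappa=\frac{z_2-z_1}{z_3-z_1}.$$
Thus $p_{ij}(y_a,c)=p_{z_i,z_j}(a,c)$ and $p_{12}p_{23}=p_{13}$. Direct substitution and (3) give
$$\rho_{23}(\theta)=\kappa+(1-\kappa)\rho_{13}(\theta), \tag{10}$$
$$(1-p_{12}(\theta,c))\,\rho_{23}(\theta)=\kappa\,(1-p_{13}(\theta,c)). \tag{11}$$

Let $\Phi^\theta_{ij}$ be the kernel $\Phi_{z_i,z_j}$ with $y_0$ replaced by $\theta$, and write $\Phi_{ij}=\Phi^0_{ij}$. The superscript $*$ means $\theta=1/z_1$. Note that $\rho_{23}(1/z_1)=\kappa$.

Encode a word $u$ by the monomial $e^u$ in commuting variables $e_1,\dots,e_n$, and put $\Phi_{ij}^\theta(w)=\sum_u\Phi_{ij}^\theta(w\to u)e^u$. If the letter $c$ is at most every letter of $w$, the scanning rule gives
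$$\Phi^\theta_{ij}(c+w)=1-p_{ij}(\theta,c)+p_{ij}(\theta,c)\,e_c\,\Phi_{ij}^{y_c}(w). \tag{12}$$
Only the first acceptance depends on $\theta$, so
$$\Phi^\theta_{ij}(w)-1=\rho_{ij}(\theta)\,(\Phi_{ij}(w)-1). \tag{13}$$

**Lemma 5.** *For all words $\beta,v$ and all $\theta\in\{y_0,\dots,y_n\}$, the following polynomials are equal:*
$$\mathcal A^\theta(\beta,v)=\sum_{v'}\Phi^*_{23}(v\to v')\,e^{v'}\,\Phi^\theta_{13}(\beta+v-v'),$$
$$\mathcal B^\theta(\beta,v)=\sum_{\beta'}\Phi^\theta_{12}(\beta\to\beta')\,\Phi^\theta_{23}(\beta'+v).$$

*Proof.* Both polynomials equal $1$ at $e_1=\dots=e_n=1$. It therefore suffices to prove equality up to an additive constant, which we denote by $\equiv$.

We use induction on the length of $\beta+v$. The empty case is trivial. Otherwise put $c=\min(\beta+v)$, $\eta=y_c$ and $p_{ij}=p_{ij}(\theta,c)$.

*Case 1: $\beta=c+\beta_0$.* By (12),
$$\mathcal A^\theta(\beta,v)=(1-p_{13})\Phi^*_{23}(v)+p_{13}\,e_c\,\mathcal A^\eta(\beta_0,v),$$
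$$\mathcal B^\theta(\beta,v)=(1-p_{12})\Phi^\theta_{23}(v)+p_{12}(1-p_{23})+p_{12}p_{23}\,e_c\,\mathcal B^\eta(\beta_0,v).$$
The last terms agree by induction. The first terms agree up to a constant by (11) and (13).

*Case 2: $v=c+v_0$.* By induction we may put $\mathcal A=\mathcal A^\theta(\beta,v_0)=\mathcal B^\theta(\beta,v_0)$. Put also $\mathcal C=\Phi^\theta_{13}(\beta+v_0)$ and $\xi=\rho_{23}(x_c)$. By (12) and (13),
$$\mathcal B^\theta(\beta,v)\equiv\frac{e_c}{\xi}\Big(\rho_{23}(\theta)+\rho_{23}(\eta)(\mathcal A-1)\Big). \tag{14}$$

By (13), $\Phi^\eta_{23}(v_0)=t\,\Phi^*_{23}(v_0)+1-t$ with $t=\rho_{23}(\eta)/\kappa$. So the terms of $\mathcal A^\theta(\beta,v)$ with $v'\neq\emptyset$ sum to
$$\frac\kappa\xi\,e_c\big(t\mathcal A+(1-t)\mathcal C\big)=\frac{e_c}\xi\Big(\kappa+\rho_{23}(\eta)(\mathcal A-1)-(1-\kappa)\rho_{13}(\eta)(\mathcal C-1)\Big),$$
where we used (10).

Also by (10), $1-\kappa/\xi=(1-\kappa)\rho_{13}(x_c)/\xi$. So the term with $v'=\emptyset$ is
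$$\Big(1-\frac\kappa\xi\Big)\Phi^\theta_{13}(c+\beta+v_0)\equiv\frac{e_c}\xi\,(1-\kappa)\Big(\rho_{13}(\theta)+\rho_{13}(\eta)(\mathcal C-1)\Big).$$
When we add the two contributions, the terms containing $\mathcal C-1$ cancel. By (10), the sum is (14). ∎

**Proposition 6 (Yang–Baxter equation).** *Start with three words $(\alpha,\beta,\gamma)$ with parameters $(z_1,z_2,z_3)$. The following two sequences of $R$ moves give the same weight to each final triple:*

* *Route A: act on positions $(2,3)$, then $(1,2)$, then $(2,3)$.*
* *Route B: act on positions $(1,2)$, then $(2,3)$, then $(1,2)$.*

*Proof.* In both routes the final third word is a prefix $u$ of $\gamma$. Fix it and write $\gamma=u|v$. The first word is determined by conservation, so it suffices to compare the generating polynomials of the final middle word.

For route B this polynomial is $\Phi_{13}(\gamma\to u)\,\mathcal B^0(\beta,v)$. For route A it is
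$$\sum_{v'}\Phi_{23}(\gamma\to u+v')\,\Phi_{12}(u+v'\to u)\,e^{v'}\,\Phi_{13}(\beta+v-v'),$$
where $v'$ runs over the prefixes of $v$. By Lemma 5 it remains to show that
$$\Phi_{23}(\gamma\to u+v')\,\Phi_{12}(u+v'\to u)=\Phi_{13}(\gamma\to u)\,\Phi^*_{23}(v\to v').$$

Divide both sides by $g_u(z_1)/g_u(z_3)$. If $v=\emptyset$, both become $1$. Otherwise put $\theta=y_{\max u}$, $c=\min v$ and $p_{ij}=p_{ij}(\theta,c)$.

* For $v'\ne\emptyset$, the claim is $(1-p_{12})\Phi^\theta_{23}(v\to v')=(1-p_{13})\Phi^*_{23}(v\to v')$. This follows from (11) and (13).
* For $v'=\emptyset$, the claim is $1-p_{23}=(1-p_{13})(1-\kappa/\rho_{23}(x_c))$. This holds because (11) gives $\kappa(1-p_{13})/\rho_{23}(x_c)=p_{23}-p_{13}$. ∎

## 4. Proof of Theorem 1

**Inversion.** Apply $R(z,z')$ and then $R(z',z)$ to $(\alpha,\beta)$. The second word retains at least a given prefix $u$ of $\beta$ with weight
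$$\frac{g_u(z)}{g_u(z')}\cdot\frac{g_u(z')}{g_u(z)}=1.$$
Hence the composition is the identity.

**Commutativity.** We use Baxter's argument [11]. Place an auxiliary word with parameter $\lambda$ to the left of site $1$, and move it through all the sites by $R$ moves. By (5), $T(\lambda)(\sigma,\sigma')$ is the total weight with which $\sigma$ becomes $\sigma'$ and the exiting word equals the entering word, summed over that word.

Now use two auxiliary words with parameters $(\lambda',\lambda)$, and fix $\sigma,\sigma'$ in one sector. Let $N_{\lambda',\lambda}$ be the matrix of weights indexed by the entering and exiting pairs. It preserves the sum of the pair, so it is block diagonal with finite blocks. Only finitely many of its diagonal entries are nonzero, and they sum to $(T(\lambda)T(\lambda'))(\sigma,\sigma')$.

By $L$ applications of Proposition 6, the invertible matrix $R(\lambda',\lambda)$ conjugates $N_{\lambda',\lambda}$ to $N_{\lambda,\lambda'}$ on each block. The traces therefore agree, so $T(\lambda)$ and $T(\lambda')$ commute.

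**Exchange relation.** We claim that, for $\mu,\nu\in\mathbb N^{k-1}$ and $\gamma,\delta\in\mathbb N^k$, the following holds on $V_k$:
$$\sum_{\alpha,\beta}R(z,z')^{\gamma\delta}_{\alpha\beta}\,B_\mu C_\alpha(z)B_\nu C_\beta(z')=\sum_{\mu',\nu'}R(z,z')^{\mu'\nu'}_{\mu\nu}\,B_{\mu'}C_\gamma(z')B_{\nu'}C_\delta(z). \tag{15}$$

Choose an integer $M>\gamma_k+\delta_k$, and write $k^M$ for $M$ copies of the letter $k$. Apply Proposition 6, with parameters $(z,z',\zeta)$, to the transition
$$(\mu,\ \nu,\ \omega+k^M)\longrightarrow(\omega'+k^{M-\gamma_k-\delta_k},\ \gamma,\ \delta).$$
In either route, two prefixes with union $\gamma+\delta$ are removed from the word carrying the parameter $\zeta$. This word always retains a letter $k$, so the first case of (4) applies to both removals.

Since $F_{u+v}=F_uF_v$, both routes contain the common factor $(\zeta-z)(\zeta-z')/F_{\gamma+\delta}(\zeta)$. After it is cancelled, routes A and B give the $(\omega',\omega)$ entries of the left and right sides of (15). This proves the claim.

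We now prove (8) for $X^{(k)}$ by induction on $k$. The case $k=0$ is trivial. By (7) and (15), the left side of (8) equals
$$\sum_{\mu',\nu'}\Big(\sum_{\mu,\nu}R(z,z')^{\mu'\nu'}_{\mu\nu}X^{(k-1)}_\mu(z)X^{(k-1)}_\nu(z')\Big)\otimes B_{\mu'}C_\gamma(z')B_{\nu'}C_\delta(z).$$
The inner sum is $X^{(k-1)}_{\mu'}(z')X^{(k-1)}_{\nu'}(z)$ by induction. The whole expression is therefore $X^{(k)}_\gamma(z')X^{(k)}_\delta(z)$.

**Hat relation.** We have $W_0(u,c)=r(\max u,c)$, and the weights $\Phi(w\to\cdot)$ sum to $1$. So (4) gives $R(0,z')=1+z'h+O(z'^2)$. Differentiating (8) in $z'$ at $z=z'=0$ gives (1). ∎

## 5. Proof of Theorem 2

**Irreducibility.** Under $T(\lambda)$, any prefix at one site can move one step while all other particles stay. So we can gather all particles into one pile.

To reach a target configuration, carry the pile around the ring and leave the particles at their destinations in weakly decreasing order of species. The pile is always a prefix of the word at its current site, so each step is allowed. Thus $T(\lambda)$ is irreducible on every sector.

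The same argument applies to $H^{\rm pr}$, moving a prefix one letter at a time. It applies to $H$ with suffixes and the opposite order of species.

**Finiteness.** For $\tau\in S(m^{(k-1)})$ and $\sigma\in S(m^{(k)})$, put
$$Q_k(\tau,\sigma)=\operatorname{Tr}_{V_k}\prod_{i=1}^LB_{\tau_i}C_{\sigma_i}(z_i).$$
Here $S(m^{(0)})$ consists of the empty configuration.

Each $B_\mu$ and $C_\alpha$ is a weighted translation of the basis. If $\alpha$ contains the letter $k$, then $C_\alpha$ kills every basis vector except $|\bar\alpha\rangle$. Since $m_k\ge1$, the product above kills all but at most one basis vector. Its trace thus has at most one nonzero term. All traces on $V_k$ below are likewise traces of finite-rank operators, so cyclicity applies.

If $\sum_i\tau_i\neq m^{(k-1)}$, the product has zero diagonal. Hence (7) gives the finite matrix product
$$\Psi=Q_1Q_2\cdots Q_n. \tag{16}$$
Each nonzero entry of $Q_k$ is a product of $L$ positive numbers $W_{z_i}(\sigma_i,c)$. At $\mathbf z=0$ these numbers are rates $r(a,b)$, which proves the last assertion of the theorem.

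**Two local identities.** For $v\in\mathbb N^k$, put $Y_v(z)=\mathbf 1_{v=\emptyset}+(z-\lambda)C_v(z)$. The first identity is
$$\Phi_{\lambda,z}(u+v\to u)\,C_{u+v}(z)=Y_v(z)\,C_u(\lambda). \tag{17}$$
To prove it, apply both sides to $|\omega\rangle$. Both vanish unless $\omega kk\cdots$ begins with $u$ followed by $v$. In that case let $c$ be the next letter.

* If $v\ne\emptyset$, then $W_z(u+v,c)=F_u(z)W_z(v,c)$. By (4), both coefficients equal $(z-\lambda)W_\lambda(u,\min v)W_z(v,c)$.
* If $v=\emptyset$, both coefficients equal $W_\lambda(u,c)(1-\lambda x_c)/(1-zx_c)$.

For the second identity, take (15) with parameters $(\lambda,z)$ and $\mu=\delta=\emptyset$. By (17), $\Phi_{\lambda,z}(v\to\emptyset)C_v(z)=Y_v(z)C_\emptyset(\lambda)$. The operator $C_\emptyset(\lambda)$ is diagonal with nonzero entries, so it can be cancelled on the right. This gives
$$\sum_{u+v=\gamma}C_u(\lambda)B_\nu Y_v(z)=\sum_t\Phi_{\lambda,z}(\nu\to t)\,B_{\nu-t}\,C_\gamma(z)\,B_t. \tag{18}$$

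**Intertwining.** We use (17), cyclicity, (18), and cyclicity again:
$$\begin{aligned}(Q_kT(\lambda))(\tau,\sigma')
&=\sum_{u_{i-1}+v_i=\sigma'_i\ \forall i}\operatorname{Tr}\prod_iB_{\tau_i}Y_{v_i}(z_i)C_{u_i}(\lambda)\\
&=\operatorname{Tr}\prod_i\Big(\sum_{u+v=\sigma_i'}C_u(\lambda)B_{\tau_i}Y_v(z_i)\Big)\\
&=\sum_{t_1,\dots,t_L}\Big(\prod_i\Phi_{\lambda,z_i}(\tau_i\to t_i)\Big)\operatorname{Tr}\prod_iB_{\tau_i-t_i+t_{i-1}}C_{\sigma_i'}(z_i)\\
&=(T(\lambda)Q_k)(\tau,\sigma').\end{aligned}$$
On the empty sector $T(\lambda)=1$. So (16) gives $\Psi T(\lambda)=\Psi$ identically in $\lambda$. The two limits in Section 2 then give $\Psi H=0$ when $\mathbf z=0$, and $\Psi H^{\rm pr}=0$ when $y=0$.

**Normalization.** Let $\mathbf 1$ be the all-ones column vector. Intertwining gives $T(\lambda)Q_k\mathbf 1=Q_k\mathbf 1$. By irreducibility, all row sums of $Q_k$ are equal.

Summing (17) over $u+v=w$ gives
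$$\sum_{u+v=w}C_v(z)C_u(\lambda)=\frac{C_w(z)-C_w(\lambda)}{z-\lambda}.$$
By induction on $L$,
$$\sum_{\sigma_1+\dots+\sigma_L=w}C_{\sigma_1}(z_1)\cdots C_{\sigma_L}(z_L)=C_w[\mathbf z].$$
The row of $Q_k$ indexed by $(m^{(k-1)},\emptyset,\dots,\emptyset)$ therefore sums to the divided difference at $\mathbf z$ of
$$\operatorname{Tr}\big(B_{m^{(k-1)}}C_{m^{(k)}}(\zeta)\big)=W_\zeta(m^{(k)},k)=F_{m^{(k)}}(\zeta)\varphi_k(\zeta).$$
This divided difference is $\Gamma_{kk}$. It is positive, because this row has a positive entry at $(m^{(k)},\emptyset,\dots,\emptyset)$.

By (16), $\sum_\sigma\Psi(\sigma)=\prod_k\Gamma_{kk}>0$. Irreducibility now gives uniqueness and strict positivity. ∎

## 6. Proof of Theorem 3

The scanning rule for the letters $\le k$ does not involve larger letters. These species therefore evolve on their own as the $k$-species chain, and it suffices to prove (9) for $k=n$. By continuity we may assume that the $z_i$ are distinct.

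We construct a function $G$ on $S(m)$ whose mean increment in one step is a constant minus a weighted current.

Work on the space of rational functions of $\zeta$ with no poles in $I$. A function in this space also denotes the operator of multiplication by it. For $t\in I$ define
$$(D_tf)(\zeta)=f[t,\zeta],\qquad (E_tf)(\zeta)=f(t).$$
The operators $D_t$ commute with each other, and $E_sD_t=E_tD_s$. For any function $f$ and linear operator $A$, we have the operator identities
$$D_t\,f=f\,D_t+f[t,\zeta]\,E_t,\qquad \operatorname{Tr}(fE_tA)=(A(f))(t). \tag{19}$$
In particular, $D_t$ commutes with multiplication operators up to finite rank.

**Lemma 7.** *For every word $w$, as operators,*
$$D_\lambda F_wD_z=\sum_u\Phi_{\lambda,z}(w\to u)\,F_{w-u}D_zF_uD_\lambda.$$

*Proof.* By (19) and $E_\lambda D_z=E_zD_\lambda$, it suffices to prove
$$F_w[\lambda,\zeta]=\sum_u\Phi_{\lambda,z}(w\to u)\,F_{w-u}(\zeta)\,F_u[z,\zeta]. \tag{20}$$
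Let $w=b_1\cdots b_N$ and $w_j=b_1\cdots b_j$. For a single letter,
$$F_b[t,\zeta]=\frac{x_b-y_b}{(1-tx_b)(1-\zeta x_b)}.$$
Also $F_{w_{j-1}}(t)/(1-tx_{b_j})=g_{w_j}(t)$. The product rule for divided differences therefore gives
$$F_{w-w_l}(\zeta)\,F_{w_l}[t,\zeta]=\sum_{j\le l}g_{w_j}(t)\psi_j(\zeta),\qquad\psi_j(\zeta)=\frac{(x_{b_j}-y_{b_j})F_{w-w_j}(\zeta)}{1-\zeta x_{b_j}}.$$
The total weight of the prefixes of length at least $j$ is $g_{w_j}(\lambda)/g_{w_j}(z)$. So both sides of (20) equal $\sum_{j=1}^Ng_{w_j}(\lambda)\psi_j(\zeta)$. ∎

Put $F=F_m$, $D=D_{z_1}\cdots D_{z_L}$, and
$$M(\sigma)=F_{\sigma_1}D_{z_1}\cdots F_{\sigma_L}D_{z_L},\qquad K(\sigma)=M(\sigma)-FD.$$
The operator $K(\sigma)$ has finite rank and kills constants. Define $G(\sigma)=\operatorname{Tr}K(\sigma)$.

Let $\mathbb E_\sigma$ denote expectation over one step (5) from $\sigma$. Put
$$N=F_{\sigma_1-u_1}D_{z_1}F_{\sigma'_2}D_{z_2}\cdots F_{\sigma'_L}D_{z_L},\qquad\text{so that}\qquad M(\sigma')=F_{u_L}N.$$
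Applying Lemma 7 at the sites $1,\dots,L$ in turn gives $D_\lambda M(\sigma)=\mathbb E_\sigma[NF_{u_L}]\,D_\lambda$.

Let $U$ be multiplication by $\zeta-\lambda$. Then $D_\lambda U=1$ and $UD_\lambda=1-E_\lambda$. Hence
$$\mathbb E_\sigma[NF_{u_L}]-FD=D_\lambda M(\sigma)U-FD. \tag{21}$$
We compute the trace of each side.

*Right side.* By (19), it equals $D_\lambda K(\sigma)U+F[\lambda,\zeta]E_\lambda DU$. The first term has trace $\operatorname{Tr}\big(K(\sigma)(1-E_\lambda)\big)=G(\sigma)$, since $K(\sigma)$ kills constants. The second term has trace $\big(D(F-F(\lambda))\big)(\lambda)=F[\mathbf z,\lambda]$.

*Left side.* Write $u=u_L$. Then $NF_u-FD=K(\sigma')+(NF_u-F_uN)$. The operator $N-F_{m-u}D$ has finite rank, so its commutator with $F_u$ has trace zero. Also $D=\sum_id_iD_{z_i}$, where $d_i=\prod_{j\ne i}(z_i-z_j)^{-1}$. By (19),
$$\operatorname{Tr}(NF_u-F_uN)=\sum_id_i\,F_{m-u}(z_i)F_u'(z_i)=\sum_a(u_L)_a\,(F\varphi_a)[\mathbf z].$$

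So (21) gives
$$\mathbb E_\sigma G(\sigma')+\sum_a\Gamma_{na}\,\mathbb E_\sigma(u_L)_a=G(\sigma)+F[\mathbf z,\lambda].$$
Averaging over the stationary law cancels the terms in $G$. By (5), the stationary mean of $u_i$ does not depend on $i$. This proves (9).

Finally, the stationary law $\pi$ does not depend on $\lambda$. For each $i$,
$$J_a(\lambda)=\sum_\sigma\pi(\sigma)\sum_u\Phi_{\lambda,z_i}(\sigma_i\to u)\,u_a$$
is therefore rational in $\lambda$, and (9) holds identically in $\lambda$. The three rows of the table follow:

* At $\lambda=z_i$, the quantity $J_a$ is the mean occupation of site $i$ by species $a$.
* For $\mathbf z=0$, (4) gives $J_a(\lambda)=m_a/L+\lambda j_a+O(\lambda^2)$, where $j_a$ is the current of $H$. The coefficient of $\lambda$ in $F[0,\dots,0,\lambda]$ is $[\zeta^{L+1}]F$.
* For $y=0$ and $\lambda\to-\infty$, the quantity $|\lambda|J_a(\lambda)$ tends to the current of $H^{\rm pr}$. Since $F(\lambda)\to0$, we have $|\lambda|F[\mathbf z,\lambda]\to F[\mathbf z]$. ∎

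## 7. Proof of Theorem 4

Suppose first that (2) holds. Take $\mathbf z=0$ and a negative $\lambda\in I$. Then $T(\lambda)$ is a nondegenerate parallel update. By Theorem 1 and (6), it commutes with $\Pi$ and $H\Pi$, and hence with $H$.

Conversely, suppose $HT=TH$, where $T$ is a nondegenerate parallel update with kernel $\Phi$. Define
$$x_b=r(0,b),\qquad y_{ab}=x_b-r(a,b)\quad(1\le a\le b),$$
$$P_w=\Phi(w\to w),\qquad O_w=\Phi(w\to\emptyset),\qquad c_b=\frac{1-P_b}{x_bP_b}>0.$$
We must show that $y_{ab}$ does not depend on $b$. In $HT$ and $TH$ each particle is displaced by $-1$, $0$ or $1$. These displacements are distinct modulo $L$, since $L\ge3$.

**Step 1.** Start with the word $ab$, $a\le b$, at site $0$. End with one particle at site $1$ and the other at site $-1$.

If $a<b$ and $b$ ends at site $1$, the equation $HT=TH$ reads $0=\Phi(ab\to b)\,x_a$. So only prefixes can leave a two-letter word.

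If $a$ ends at site $1$, the equation reads $r(a,b)P_a(1-P_b)=\Phi(ab\to a)\,x_b$. Thus
$$\Phi(ab\to a)=c_b\,r(a,b)P_aP_b>0. \tag{22}$$

**Step 2.** For $w=b_1\cdots b_N$, put $s_w=\sum_{j<N}y_{b_jb_{j+1}}$. The total jump rate out of a site holding $w$ is $\sum_jx_{b_j}-s_w$.

Start with $\alpha$ at site $0$ and with a word $\beta$ of length $1$ or $2$ at site $1$. End with all particles at site $1$. Collecting the diagonal terms of $H$ on the right, the equation $HT=TH$ reads
$$\sum_{\beta=u|v,\ v\ne\emptyset}r(\max u,\min v)\,P_{\alpha+v}O_u=P_\alpha\Big((1-O_\beta)x_{\min\beta}+O_\beta(s_{\alpha+\beta}-s_\alpha-s_\beta)\Big). \tag{23}$$
For a single letter $\beta=b$, this gives
$$P_{\alpha+b}=P_\alpha P_b\big(1+c_b(s_{\alpha+b}-s_\alpha)\big). \tag{24}$$
In particular, $P_{ab}=P_aP_b(1+c_by_{ab})$ for $a\le b$. Adding (22) and using $1+c_bx_b=1/P_b$ gives
$$P_{ab}+c_b\,r(a,b)P_aP_b=P_a,\qquad O_{ab}=1-P_a. \tag{25}$$
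On the other hand, (23) with $\alpha=\emptyset$ and $\beta=ab$ gives $P_{ab}+c_a\,r(a,b)P_aP_b=P_a$. Hence all the $c_b$ have a common value $c>0$.

**Step 3.** Let $1\le a\le b\le d$ and put $\Delta=y_{ab}-y_{ad}$. Use (23) with $\alpha=b$ and $\beta=ad$. By (24), $P_{abd}=P_aP_{bd}(1+cy_{ab})$. Dividing (23) by $x_aP_a$ gives
$$P_{bd}\,(1+cx_d+c\Delta)=P_b\,(1+cy_{bd}+c\Delta).$$
Now $P_{bd}(1+cx_d)=P_{bd}/P_d=P_b(1+cy_{bd})$. So $c\,\Delta\,(P_b-P_{bd})=0$.

By (25), $P_b-P_{bd}>0$, and therefore $\Delta=0$. Taking $b=a$ gives $y_{ad}=y_{aa}$ for all $d\ge a$. Thus (2) holds with $y_a=y_{aa}$. ∎
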